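\documentclass[a4paper,reqno,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,bbm,cite,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\un}{\mathbbm{1}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bsig}{{\bm{\sigma}}}
\newcommand{\btau}{{\bm{\tau}}}
\newcommand{\bnu}{{\bm{\nu}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sM}{\mathsf{M}}

\title{Melonic free cumulants and tensor freeness: a short proof}
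\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Collins, Gurau and Lionni constructed first order free cumulants for
local-unitary invariant random tensors, in the pure case with Gaussian scaling
and in the mixed case with Wishart scaling. They obtained them as limits of
finite size cumulants, proved moment-cumulant formulas and additivity, and
characterized tensor freeness by the vanishing of centered moments.

We give a short self-contained proof of these results, for both cases at once
and under a weaker scaling assumption. The moment-cumulant formulas are read off
from a rescaled Gram matrix, which converges to the zeta matrix of a partial
order. Neither the asymptotics of Weingarten functions nor the degree of colored
graphs is needed. The criterion for freeness follows from inclusion-exclusion
and a count of the points moved by a permutation.
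\end{abstract}

\tableofcontents

\section{Introduction}

The random objects considered here are arrays $A_{i^1\dots i^D;\,j^1\dots j^D}$,
with indices in $\{1,\dots,N\}$, whose law is preserved when they are conjugated
by $U_1\otimes\dots\otimes U_D$ with $U_c\in U(N)$. Such \emph{local-unitary
invariant} tensors are called \emph{mixed} in general, and \emph{pure} when they
are given as a product $T\otimes\bar T$. They describe random states of
$D$-partite quantum systems and include the usual random tensor models. Their
moments are expectations of complete contractions, the \emph{trace-invariants},
among which the \emph{melonic} ones dominate at large $N$
\cite{critical,Gurau}.

\medskip

For $D=1$ one has unitarily invariant random matrices, whose limits are
described by free probability \cite{Voiculescu}. Free cumulants are then related
to moments by sums over non-crossing partitions, and freeness amounts to the
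vanishing of those which involve different variables \cite{Speicher,NS}. They
are also limits of finite size cumulants \cite{CC,CMSS}.

Collins, Gurau and Lionni \cite{CGL} extended this picture to pure tensors that
scale like a complex Gaussian tensor and to mixed tensors that scale like a
Wishart tensor. Their main result has two parts. First, the rescaled finite size
free cumulants of connected melonic invariants converge. The limits are related
to the moments by invertible sums over non-crossing permutations, and are
additive for independent tensors \cite[Thms.~6.2, 6.3, 6.9]{CGL}. Second, the
vanishing of the cumulants that involve different tensors is equivalent to a
condition on centered, almost alternating moments \cite[Thms.~7.5, 7.6]{CGL}.

\medskip

The original proof of the first part combines the large $N$ behavior of
Weingarten functions with two theorems on the degree of colored graphs, and the
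inversion is a separate step. The proof of the second part uses formulas for
cumulants of identities and of products, together with an induction over flips
of edges. Since then, Nechita and Park \cite{NP} have developed tensor freeness
under a matrix-like scaling, including moment conditions and the asymptotic
freeness of independent invariant tensors. Buc-d'Alch\'e and Lionni \cite{BL}
have related the two theories and extended the moment-cumulant formulas to
arbitrary orders. For tensors with orthogonal invariance, see \cite{KMW,BB}.

\medskip

We reprove both parts, as Thms.~\ref{thm:limit}, \ref{thm:add}
and~\ref{thm:free}. For the first, we do not expand the inverse of the Gram
matrix that relates moments to cumulants. We conjugate the Gram matrix itself by
a diagonal matrix, after which it has a triangular limit. This gives the
convergence and both moment-cumulant formulas in one step. The only input on
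melonic graphs is that they are forests, which we prove by removing leaves. For
the second part, inclusion-exclusion expresses a centered moment in terms of
cumulants, and a counting argument of a few lines replaces the induction over
flips. Treating a mixed tensor as carrying one more color, which is never
modified, makes the pure and mixed cases identical throughout.

Several ingredients are borrowed. Taking the limit of a rescaled Gram matrix is
Gabriel's method for matrices \cite{Gabriel}, and is close to the viewpoint of
Capitaine and Casalis \cite{CC}. The triangle inequality behind our rescaling is
already used in \cite{CGL}. The tree structure of melonic graphs is well known
\cite{critical,Gurau,BLR}. Lemma~\ref{lem:product} is the formula of Krawczyk
and Speicher \cite{KS}, adapted to tensors in \cite[Prop.~7.4]{CGL}, and
Lemma~\ref{lem:center} is familiar for matrices. The grouping of tensors in the
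last step comes from \cite{NS,CGL}. The proofs below rely only on the three
classical facts recalled in the next section.

\section{Notations and prerequisites}
\label{sec:prereq}

\paragraph{Permutations.}
For a permutation $\sigma$ of $n$ points, $\#\sigma$ is its number of cycles,
and $|\sigma|=n-\#\sigma$ is the least number of transpositions with product
$\sigma$. The distance $d(\sigma,\tau)=|\sigma\tau^{-1}|$ is invariant under
left and right multiplication. We write $\tau\preceq\sigma$ when
$|\tau|+d(\sigma,\tau)=|\sigma|$. Bold letters denote tuples
$\bsig=(\sigma_1,\dots,\sigma_D)\in S_n^D$. Products and $\preceq$ are taken
componentwise, and $d(\bsig,\btau)=\sum_c d(\sigma_c,\tau_c)$.

\paragraph{Non-crossing permutations.}
One has $\tau\preceq\sigma$ if and only if $\tau$ is obtained by choosing a
non-crossing partition of each cycle of $\sigma$ and giving each block the
inherited cyclic order. On the set of such $\tau$, the relation $\preceq$ is the
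refinement of partitions. The M\"obius function of the interval from $\tau$ to
$\sigma$ is $\sM(\sigma\tau^{-1})$, where $\sM(\nu)$ is the product of
$(-1)^{k-1}\frac1k\binom{2k-2}{k-1}$ over the cycles of $\nu$, $k$ being the
length of the cycle. See \cite{Biane} and \cite[Lectures~10 and~23]{NS}. We set
$\sM(\bnu)=\prod_c\sM(\nu_c)$.

\paragraph{Invariant arrays.}
Consider arrays indexed by outputs $i=(i^c_s)$ and inputs $j=(j^c_s)$, where
$1\le s\le n$ and $1\le c\le D$. Let $U_c$ act on the outputs of color $c$, and
its complex conjugate on the inputs of color $c$. By Schur--Weyl duality (see
\cite{CS}), every array invariant under $U(N)^D$ is a linear combination of the
arrays
\[
\delta_\btau(i,j)=\prod_{c,s}\delta_{i^c_s,\,j^c_{\tau_c(s)}},
\qquad \btau\in S_n^D .
\]

\paragraph{Weingarten functions.}
For $N\ge n$ the Gram matrix $(N^{\#(\sigma\tau^{-1})})_{\sigma,\tau\in S_n}$ is
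invertible, and the entries of its inverse are the Weingarten functions
$W^{(N)}(\sigma\tau^{-1})$ \cite{CS}. We use no other property of them.

\section{Local-unitary invariant random tensors}

For each $N$ we are given a family of random tensors with finite moments of all
orders, indexed by a set of \emph{types} $a$.
\begin{itemize}
\item \textbf{Mixed case, $D\ge2$.} The type $a$ consists of one tensor $A_a$
with $D$ outputs and $D$ inputs.
\item \textbf{Pure case, $D\ge3$.} The type $a$ consists of a tensor $T_a$ with
$D$ outputs and a tensor $\bar T_a$ with $D$ inputs, not necessarily conjugate
to one another.
\end{itemize}
For each $U=U_1\otimes\dots\otimes U_D$, the joint law is assumed to be
invariant under $A_a\mapsto UA_aU^\dagger$, or under
$(T_a,\bar T_a)\mapsto(UT_a,\bar T_aU^\dagger)$, applied to all types together.

\subsection{Trace-invariants}

Choose $M_1,\dots,M_n$ among the $A_a$ in the mixed case. In the pure case
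choose $M_s=X_s\otimes X'_s$, with $X_s$ among the $T_a$ and $X'_s$ among the
$\bar T_a$, possibly of different types. For $\bsig\in S_n^D$ put
\[
\Tr_\bsig=\sum_{i,j}\delta_\bsig(i,j)\prod_{s=1}^n(M_s)_{i_s;j_s}.
\]
The choice of the $M_s$ is arbitrary and is omitted from the notation. It stays
fixed in sums over permutations.

\paragraph{Colored graphs.}
Let $C=\{1,\dots,D\}$ in the pure case. In the mixed case let
$C=\{0,1,\dots,D\}$, with the convention that $\sigma_0=\id$ for every $\bsig$.
In both cases $|C|\ge3$. We identify $\bsig$ with the graph that has white
vertices $s$, black vertices $\bar s$, and an edge of color $c$ from $s$ to
$\overline{\sigma_c(s)}$ for each $c\in C$. The vertex $s$ carries the outputs
of $M_s$ and $\bar s$ carries its inputs. The edges of color $0$ are the thick
edges of \cite{CGL}.

We denote the number of connected components of this graph by $K(\bsig)$. The
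quantities below do not depend on the labeling of the vertices, so they make
sense for any union of components. A function of graphs is \emph{multiplicative}
if it is the product of its values on the components. A graph is
\emph{homogeneous} if each component involves a single type.

\subsection{Finite size free cumulants}

For $N\ge n$, set
$\cG_\bsig=\sum_{\btau\in S_n^D}\bE[\Tr_\btau]\prod_{c=1}^D
W^{(N)}(\sigma_c\tau_c^{-1})$. Equivalently, $\cG$ is the unique solution of
\begin{equation}\label{eq:gram}
\bE[\Tr_\bsig]=\sum_{\btau\in S_n^D}N^{nD-d(\bsig,\btau)}\,\cG_\btau ,
\qquad \bsig\in S_n^D .
\end{equation}
For connected $\bsig$, the number $\cG_\bsig$ is the \emph{finite size free
cumulant} $\cK_\bsig$ of \cite[Thm.~4.10]{CGL}.

\begin{proposition}\label{prop:entries}
For each $c$, choose distinct $j^c_1,\dots,j^c_n$ and put
$i^c_s=j^c_{\sigma_c(s)}$. Consider the $n$ entries $(M_s)_{i_s;j_s}$ in the
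mixed case, or the $2n$ entries $(X_s)_{i_s}$, $(X'_s)_{j_s}$ in the pure case.
Their product has expectation $\cG_\bsig$. A partial product has expectation
zero unless its vertices form a union of components of $\bsig$. In particular,
if $\bsig$ is connected, $\cK_\bsig$ is the classical cumulant of these entries.
\end{proposition}

\begin{proof}
The array $\bE\prod_s(M_s)_{i_s;j_s}$, with arbitrary indices, is invariant, so
it equals $\sum_\btau x_\btau\delta_\btau(i,j)$ for some numbers $x_\btau$.
Contracting with $\delta_\bsig$ shows that $x$ solves \eqref{eq:gram}, hence
$x=\cG$. At the indices in the statement, only $\delta_\bsig$ is non-zero.

If a partial product contains exactly one end of an edge of color $c\ge1$, the
index of that edge occurs in it exactly once in color $c$. A diagonal unitary
$U_c$ then changes its sign, so its expectation vanishes. The two ends of an
edge of color $0$ belong to the same entry and cannot be separated.
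\end{proof}

\begin{remark}
For any $\bsig$, let $\cK_\bsig$ be the classical cumulant of the same entries.
The array of all cumulants of entries is also invariant, so it equals
$\sum_\btau\cK_\btau\delta_\btau$. Moreover
$\cG_\bsig=\sum_\pi\prod_{B\in\pi}\cK_{\bsig|_B}$, where $\pi$ runs over the
partitions of the set of components. Together with \eqref{eq:gram}, this
recovers the finite size formulas of \cite[Thm.~4.10]{CGL}.
\end{remark}

\section{The Gaussian and Wishart scalings}

\subsection{Melonic invariants}

A \emph{pairing} $\eta\in S_n$ matches each white vertex $s$ with the black
vertex $\overline{\eta(s)}$. Let $K(\bsig,\eta)$ be the number of components
after the matched vertices have been joined, and put
\[
d(\bsig,\eta)=\sum_{c\in C}d(\sigma_c,\eta),\qquad
\rho(\bsig)=n-\min_{\eta\in S_n}d(\bsig,\eta).
\]

A \emph{dipole} is a white and a black vertex joined by at least $|C|-1$ edges.
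To remove it, delete both vertices and the edges between them, and join the two
loose half-edges if there are any. A graph is \emph{melonic} if it can be
emptied by successive removals, and the removed dipoles form a \emph{canonical
pairing}.\footnote{In \cite{CGL} this condition is also written as the vanishing
of the degree. With three colors the latter only expresses planarity. The
theorems of \cite{CGL} refer to the canonical pairing, so the recursive
definition is the relevant one.} The connected melonic graphs are called
\emph{first order}.

Label the pairs of $\eta$ by their black vertices, so that $\sigma_c\eta^{-1}$
permutes the pairs. The \emph{incidence graph} $\Gamma(\bsig,\eta)$ has one
vertex for each pair and one for each cycle of each $\sigma_c\eta^{-1}$,
$c\in C$. Every pair is joined to the $|C|$ cycles that contain it.

\begin{lemma}\label{lem:forest}
One always has $d(\bsig,\eta)\ge n-K(\bsig)$. The following are equivalent:
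\textup{(i)} equality holds; \textup{(ii)} $\Gamma(\bsig,\eta)$ is a forest;
\textup{(iii)} $\bsig$ is melonic and $\eta$ is a canonical pairing. A melonic
graph has only one canonical pairing.
\end{lemma}

\begin{proof}
The graph $\Gamma$ has $n|C|$ edges, $n+n|C|-d(\bsig,\eta)$ vertices and
$K(\bsig,\eta)$ components. Hence
$d(\bsig,\eta)\ge n-K(\bsig,\eta)\ge n-K(\bsig)$, and the first inequality is an
equality exactly for forests. Thus (i) implies (ii).

A pair of $\eta$ is a dipole when it is fixed by all the $\sigma_c\eta^{-1}$ but
at most one. Removing it deletes from $\Gamma$ this pair and the cycles of
length one attached to it, and no circuit passes through these vertices. If
$\Gamma$ is a non-empty forest, such a pair exists: erase the cycles of length
one and take a vertex of degree at most one in what remains. By induction, (ii)
and (iii) are equivalent. Canonical pairs lie within components of $\bsig$, so
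$K(\bsig,\eta)=K(\bsig)$ under (iii), and (i) follows.

Finally, if $\Gamma(\bsig,\eta)$ is a forest, every dipole of $\bsig$ is a pair
of $\eta$. Otherwise its vertices would belong to two different pairs, which
would share $|C|-1\ge2$ cycles and so lie on a circuit. Two canonical pairings
therefore share a dipole. Removing it, we get uniqueness by induction.
\end{proof}

For melonic $\bsig$ we thus have $\rho(\bsig)=K(\bsig)$, and the minimum
defining $\rho$ is attained only at the canonical pairing.

\subsection{Asymptotic moments}

Let $\Phi_\bsig$ be the classical cumulant of the trace-invariants of the
components of $\bsig$, and let
\[
r(\bsig)=n-\min\{d(\bsig,\eta)\;:\;K(\bsig,\eta)=1\}.
\]
This is the Gaussian scaling function in the pure case and the Wishart one in
the mixed case. The assumption of \cite{CGL} is:
\begin{enumerate}[label=(S)]
\item $N^{-r(\bsig)}\Phi_\bsig$ converges for every $\bsig$ and every choice of
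the $M_s$.
\end{enumerate}
We only need the following consequence:
\begin{enumerate}[label=(H)]
\item $N^{-\rho(\bsig)}\bE[\Tr_\bsig]$ converges to a limit $\varphi_\bsig$ for
every $\bsig$ and every choice of the $M_s$, and $\varphi$ is multiplicative on
melonic graphs.
\end{enumerate}

\begin{lemma}\label{lem:SH}
\textup{(S)} implies \textup{(H)}.
\end{lemma}

\begin{proof}
Write $\bE[\Tr_\bsig]=\sum_\pi\prod_{B\in\pi}\Phi_{\bsig|_B}$, summing over the
partitions of the set of components. In each block choose a pairing attaining
the minimum in $r(\bsig|_B)$. These form a pairing $\eta_\pi$ with
$K(\bsig,\eta_\pi)=\#\pi$. The term $\pi$ is $N^{n-d(\bsig,\eta_\pi)}$ times a
convergent sequence, and $n-d(\bsig,\eta_\pi)\le\rho(\bsig)$, so the limit
exists. If $\bsig$ is melonic, equality requires $\eta_\pi$ to be canonical,
hence $\#\pi=K(\bsig)$. Only the finest partition then contributes, and it gives
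the product of the limits for the components.
\end{proof}

For disconnected melonic graphs, our $\varphi_\bsig$, and $\kappa_\bsig$ below,
are what \cite{CGL} calls the multiplicative extensions.

\section{Free cumulants of invariant random tensors}
\label{sec:cumulants}

The next two theorems contain Thms.~6.2, 6.3 and~6.9 of \cite{CGL}. They are
proved in Appendix~\ref{app:cumulants}.

\begin{theorem}\label{thm:limit}
Assume \textup{(H)}, and let $\bsig\in S_n^D$ be melonic with canonical pairing
$\eta$. Every $\btau$ with $\btau\eta^{-1}\preceq\bsig\eta^{-1}$ is melonic with
canonical pairing $\eta$. The limit
$\kappa_\bsig=\lim_{N\to\infty}N^{nD-K(\bsig)}\cG_\bsig$ exists, is
multiplicative, and satisfies
\begin{equation}\label{eq:momcum}
\kappa_\bsig=\sum_{\btau\eta^{-1}\preceq\,\bsig\eta^{-1}}
\varphi_\btau\,\sM(\bsig\btau^{-1}),
\qquad
\varphi_\bsig=\sum_{\btau\eta^{-1}\preceq\,\bsig\eta^{-1}}\kappa_\btau .
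\end{equation}
In particular, at first order $\kappa_\bsig=\lim N^{nD-1}\cK_\bsig$ is a
rescaled limit of classical cumulants of entries.
\end{theorem}

\begin{theorem}\label{thm:add}
Suppose that the types are independent and that each of them satisfies
\textup{(H)} separately. Then the whole family satisfies \textup{(H)}, and
$\kappa_\bsig=0$ for every first order $\bsig$ that is not homogeneous.

For $a\ne b$, the sum $A_a+A_b$, or $(T_a+T_b,\bar T_a+\bar T_b)$, satisfies
\textup{(H)}, and its first order cumulants are the sums of those of the types
$a$ and $b$. If the family satisfies \textup{(S)}, so does the sum.
\end{theorem}

\begin{remark}
In the last sentence (S) is assumed jointly, as in \cite{CGL}. Unlike (H), it
does not pass from independent tensors to their sum. Let
$A_a=P_a\otimes\un^{\otimes(D-1)}/N^{D-1}$, where $P_1,P_2$ are independent
uniformly distributed orthogonal projections of rank $\lfloor N/2\rfloor$. The
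invariants of each $A_a$ are deterministic and equal to
$(2^{-\#\sigma_1}+o(1))N^{n-d(\bsig,\id)}$, so each satisfies (S). However
$\Tr[(P_1+P_2)^2]$ is a first order invariant of $A_1+A_2$ whose variance tends
to $1/4$, while (S) would make it $O(N^{1-D})$.
\end{remark}

\section{Asymptotic tensor freeness}
\label{sec:freeness}

We assume (H) throughout this section and restate the definitions of
\cite[Sec.~7]{CGL} in terms of a single permutation.

\subsection{Paired tensors}

A \emph{port} consists of one output and one input of the same color
$c\in\{1,\dots,D\}$. A \emph{paired tensor} is an array whose indices are
arranged in one or more ports. A \emph{graph} $\sg$ of paired tensors
$H_1,\dots,H_q$ is a color-preserving permutation of the set of all their ports.
Its edge $p\to\sg(p)$ contracts the output of $p$ with the input of $\sg(p)$.
The complete contraction is $\Tr_\sg$, and $K(\sg)$ is the number of connected
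components. We call $H_\ell$ \emph{isolated} if $\sg$ fixes all its ports.

The incidence graph of $\sg$ has the $H_\ell$ and the cycles of $\sg$ as
vertices, and one edge for each port. We call $\sg$ \emph{melonic} if this graph
is a forest. Removing leaves as in Lemma~\ref{lem:forest} shows that this is the
recursive definition of \cite[Sec.~7.3]{CGL}. Counting edges and vertices gives
\begin{equation}\label{eq:euler}
\sg\text{ is melonic}\quad\Longleftrightarrow\quad|\sg|=q-K(\sg).
\end{equation}
If $\sg$ is melonic, so is every $\sh\preceq\sg$, because splitting a vertex of
a forest leaves a forest. Then \eqref{eq:euler} gives
\begin{equation}\label{eq:split}
K(\sh)=K(\sg)+d(\sg,\sh).
\end{equation}

\paragraph{Atoms.}
Let $\bsig$ be melonic with canonical pairing $\eta$. Each canonical pair
carries $D$ ports, formed by the outputs of its white vertex and the inputs of
its black vertex. In the pure case, an \emph{atom} is a canonical pair
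$X_s\otimes X'_{\eta(s)}$. In the mixed case, it is the tensor product of the
$M_s$ along a cycle of $\eta$, with the ports just described.

Taken together, $\sigma_1\eta^{-1},\dots,\sigma_D\eta^{-1}$ form a graph of
atoms. Its incidence graph is $\Gamma(\bsig,\eta)$, in which, in the mixed case,
the star around each cycle of color $0$ has been contracted to a point. By
Lemma~\ref{lem:forest}, melonic invariants are therefore the same as melonic
graphs of atoms, and from now on we identify the two. The sums in
\eqref{eq:momcum} then run over the graphs $\btau\preceq\bsig$ on the same
atoms.

\paragraph{Generated paired tensors.}
Take a connected melonic graph of atoms and cut one edge in each cycle. Each
cycle becomes a \emph{string} of ports with one free output and one free input,
which we regard as a new port. The result is a \emph{generated} paired tensor.
An atom or a generated paired tensor is \emph{homogeneous} if it involves a
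single type.

A graph $\sg$ of generated paired tensors concatenates their strings. It thus
defines a graph of atoms $\hat\sg$ with the same trace and the same number of
components. If $H_\ell$ has $n_\ell$ atoms, it has $n_\ell-1$ uncut edges by
\eqref{eq:euler}, so $|\hat\sg|=|\sg|+\sum_\ell(n_\ell-1)$. Applying
\eqref{eq:euler} again, \emph{$\hat\sg$ is melonic if and only if $\sg$ is}.

\subsection{Moments and free cumulants of paired tensors}

For a melonic graph $\sg$ of generated paired tensors, put
$\phi_\sg=\varphi_{\hat\sg}=\lim N^{-K(\sg)}\bE[\Tr_\sg]$. The free cumulants
$\varkappa$ are defined by either of the equivalent relations
\begin{equation}\label{eq:paired}
\varkappa_\sg=\sum_{\sh\preceq\sg}\phi_\sh\,\sM(\sg\sh^{-1}),
\qquad
\phi_\sg=\sum_{\sh\preceq\sg}\varkappa_\sh .
\end{equation}
Both $\phi$ and $\varkappa$ are multiplicative.

\paragraph{Centering.}
The normalized identity with $\cD$ ports is
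$\un_\cD=\un^{\otimes\cD}/N^{\cD-1}$. It has trace $N$. If $H_\ell$ has
$\cD_\ell$ ports, let $\phi(H_\ell)=\lim N^{-1}\bE[\Tr H_\ell]$, where $\Tr$
closes each port on itself. For connected melonic $\sg$, the \emph{centered
moment} $\phi^\circ_\sg$ is the limit of $N^{-1}\bE[\Tr_\sg]$ after every
$H_\ell$ has been replaced by $H_\ell-\phi(H_\ell)\un_{\cD_\ell}$. This limit
exists by Lemma~\ref{lem:center}.

\paragraph{Almost alternating graphs.}
A graph of homogeneous paired tensors is \emph{almost alternating} if at least
one edge joins tensors of different types, and at most one edge joins two
distinct tensors of the same type.

\subsection{Freeness at the level of cumulants and of moments}

The following is Thm.~7.5 of \cite{CGL} in the mixed case and Thm.~7.6 in the
pure case. It is proved in Appendix~\ref{app:freeness}.

\begin{theorem}\label{thm:free}
Let $\bsig$ range over the first order invariants, and $\sg$ over the connected
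melonic graphs of homogeneous generated paired tensors. The following statements
are equivalent.
\begin{enumerate}
\item $\kappa_\bsig=0$ whenever $\bsig$ involves at least two types.
\item \textup{(a)} $\kappa_\bsig=0$ whenever some atom of $\bsig$ is not
homogeneous, and\\
\textup{(b)} $\varkappa_\sg=0$ whenever $\sg$ involves at least two types.
\item \textup{(a)} $\varphi_\bsig=0$ whenever some atom of $\bsig$ is not
homogeneous, and\\
\textup{(b)} $\phi^\circ_\sg=0$ whenever $\sg$ is almost alternating.
\end{enumerate}
\end{theorem}

\begin{remark}
In the pure case, statements 1, 2(a) and 3(a) include the invariant
$T_a\cdot\bar T_b$ with $n=1$, as does the definition of freeness in
\cite[Sec.~7.2]{CGL}. The range $n\ge2$ printed in \cite[Thm.~7.6]{CGL} has to
be read as $n\ge1$. Indeed, if all types are the same Gaussian tensor, every
first order cumulant with $n\ge2$ vanishes, while every first order moment
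equals $1$.
\end{remark}

\appendix

\section{Proofs of Sec.~\ref{sec:cumulants}}
\label{app:cumulants}

\subsection{Proof of Thm.~\ref{thm:limit}}

\paragraph{The limit of the Gram matrix.}
By the triangle inequality, $\rho(\btau)\le\rho(\bsig)+d(\bsig,\btau)$ for all
$\bsig,\btau\in S_n^D$. Write $\btau\le\bsig$ when equality holds. This relation
is transitive, again by the triangle inequality. It is a partial order because
$\rho(\btau)>\rho(\bsig)$ when $\btau\le\bsig$ and $\btau\ne\bsig$.

Put $m_\bsig=N^{-\rho(\bsig)}\bE[\Tr_\bsig]$ and
$g_\bsig=N^{nD-\rho(\bsig)}\cG_\bsig$. Then \eqref{eq:gram} reads
\begin{equation}\label{eq:Z}
m=Z_N\,g,\qquad Z_N(\bsig,\btau)=N^{\rho(\btau)-\rho(\bsig)-d(\bsig,\btau)}.
\end{equation}
The matrix $Z_N$ has fixed size. Its entries tend to $1$ if $\btau\le\bsig$ and
to $0$ otherwise. The limit is the zeta matrix of the order, which is
unitriangular, so $Z_N^{-1}$ converges to its inverse, the M\"obius function
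$\mu$. By (H) we have $m\to\varphi$. Hence $g$ converges to a limit $\kappa$,
and for every $\bsig$
\begin{equation}\label{eq:general}
\kappa_\bsig=\sum_{\btau\le\bsig}\mu(\btau,\bsig)\,\varphi_\btau,
\qquad
\varphi_\bsig=\sum_{\btau\le\bsig}\kappa_\btau .
\end{equation}

\paragraph{The order below a melonic graph.}
Let $\bsig$ be melonic with canonical pairing $\eta$, so that
$\rho(\bsig)=K(\bsig)$. For any $\btau$ and any pairing $\eta'$,
\[
d(\bsig,\btau)+d(\btau,\eta')\;\ge\;d(\bsig,\eta')\;\ge\;d(\bsig,\eta),
\]
and $\btau\le\bsig$ means that both are equalities for some $\eta'$. By
Lemma~\ref{lem:forest}, the second is an equality only for $\eta'=\eta$. The
first is then an equality exactly when $\btau\eta^{-1}\preceq\bsig\eta^{-1}$.

For such $\btau$, the graph $\Gamma(\btau,\eta)$ is obtained by splitting
vertices of the forest $\Gamma(\bsig,\eta)$, so $\btau$ is melonic with
canonical pairing $\eta$. The same description of the order therefore holds
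below $\btau$. It follows that $\{\btau\le\bsig\}$ is the product of the
lattices of non-crossing partitions of the cycles of the $\sigma_c\eta^{-1}$,
$1\le c\le D$. Hence $\mu(\btau,\bsig)=\sM(\bsig\btau^{-1})$, and
\eqref{eq:general} becomes \eqref{eq:momcum}. This product, $\sM$ and $\varphi$
all factor over the components of $\bsig$, so $\kappa$ is multiplicative. The
last assertion is Prop.~\ref{prop:entries}. \qed

\subsection{Proof of Thm.~\ref{thm:add}}

By Prop.~\ref{prop:entries} and independence, $\cG_\bsig$ is a product of
expectations, one for each type. If $\bsig$ is not homogeneous, one of them
vanishes. Otherwise $\cG_\bsig=\prod_a\cG_{\bsig_a}$, where $\bsig_a$ gathers
the components of type $a$, so that
\[
g_\bsig=N^{\sum_a\rho(\bsig_a)-\rho(\bsig)}\prod_a g_{\bsig_a}.
\]
The exponent is at most zero, since pairings of the $\bsig_a$ combine into a
pairing of $\bsig$, and it is zero for melonic $\bsig$. By the previous proof
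applied to each type, $g$ converges and its limit is multiplicative on melonic
graphs. By \eqref{eq:Z}, the same is true of $m$, which is (H).

The quantities $\bE[\Tr_\bsig]$, $\Phi_\bsig$ and $\cG_\bsig$ are linear in each
tensor. Expanding them shows that (H) and (S) pass from the family to the sum.
For connected $\bsig$, only the two homogeneous terms survive in the expansion
of $\cG_\bsig$, which gives additivity. \qed

\section{Proofs of Sec.~\ref{sec:freeness}}
\label{app:freeness}

\subsection{Products, centering and counting}

Fix a connected melonic graph $\sg$ of generated paired tensors
$H_1,\dots,H_q$.

A graph of atoms $\bnu\preceq\hat\sg$ gives a non-crossing partition of each
cycle of $\hat\sg$, and the strings are intervals of these cycles. Merge two
blocks whenever they contain neighboring ports of a string. Each merge keeps the
partition non-crossing, because the two blocks lie in the same gap of any third
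block. At the end all blocks are unions of strings, so they define a graph
$\check\bnu\preceq\sg$. By construction,
\begin{equation}\label{eq:adjoint}
\bnu\preceq\hat\sh\quad\Longleftrightarrow\quad\check\bnu\preceq\sh,
\qquad\text{for all }\sh\preceq\sg .
\end{equation}
If the $H_\ell$ and $\bnu$ are homogeneous, only blocks of the same type are
merged, so $\check\bnu$ is homogeneous.

\begin{lemma}\label{lem:product}
For $\sh\preceq\sg$, one has
$\varkappa_\sh=\sum_{\bnu\preceq\hat\sg,\ \check\bnu=\sh}\kappa_\bnu$.
\end{lemma}

\begin{proof}
By \eqref{eq:momcum} and \eqref{eq:adjoint},
$\phi_\sh=\sum_{\bnu\preceq\hat\sh}\kappa_\bnu
=\sum_{\sk\preceq\sh}\sum_{\check\bnu=\sk}\kappa_\bnu$ for all $\sh\preceq\sg$.
These relations determine $\varkappa$ by \eqref{eq:paired}.
\end{proof}

\begin{lemma}\label{lem:center}
The centered moment $\phi^\circ_\sg$ exists and is the sum of $\varkappa_\sh$
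over the $\sh\preceq\sg$ that have no isolated tensor.
\end{lemma}

\begin{proof}
Expand by multilinearity, and let $I$ be the set of positions at which the
identity is chosen. Let $\sg_I\preceq\sg$ be obtained by taking the ports at
these positions out of their cycles and making them fixed points. Such a port is
a Kronecker delta. Detaching it from a cycle of length at least two multiplies
the trace by $N$ and, by \eqref{eq:split}, adds one component. Hence
\begin{equation}\label{eq:detach}
N^{-K(\sg)}\Tr_\sg=N^{-K(\sg_I)}\Tr_{\sg_I}
\qquad\text{when the positions in $I$ carry identities.}
\end{equation}
On the right, the isolated tensor $\phi(H_\ell)\un_{\cD_\ell}$ contributes the
factor $\phi(H_\ell)$, as an isolated $H_\ell$ would in the limit. Therefore
\[
\phi^\circ_\sg=\sum_{I\subset\{1,\dots,q\}}(-1)^{|I|}\phi_{\sg_I}
=\sum_I(-1)^{|I|}\sum_{\sh\preceq\sg_I}\varkappa_\sh .
\]
A graph $\sh\preceq\sg$ satisfies $\sh\preceq\sg_I$ exactly when all the
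$H_\ell$ with $\ell\in I$ are isolated in $\sh$. Its coefficient is thus $1$ if
it has no isolated tensor, and $0$ otherwise.
\end{proof}

\begin{lemma}\label{lem:count}
If $\sg$ is almost alternating and $\sh\preceq\sg$ has no isolated tensor, then
$\sh$ is not homogeneous.
\end{lemma}

\begin{proof}
Let $k=K(\sh)$. Each component of $\sh$ contains a cycle of length at least two,
so $\sh$ moves at least $2k$ ports. By \eqref{eq:split}, $\sh^{-1}\sg$ is a
product of $k-1$ transpositions, so $\sg$ and $\sh$ differ on at most $2k-2$
ports. Hence there are two ports $p$ with $\sg(p)=\sh(p)\ne p$. Each of these
two edges joins distinct tensors, since a forest has no double edge. At most one
of them joins tensors of the same type, so $\sh$ has an edge between different
types.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:free}}

All the terms of \eqref{eq:momcum} have the same atoms. By multiplicativity,
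2(a) and 3(a) are therefore equivalent. Statement 1 is the conjunction of 2(a)
and of
\begin{quote}
1(b): $\kappa_\bsig=0$ whenever the atoms of the first order invariant $\bsig$
are homogeneous and not all of the same type.
\end{quote}
It remains to show that 1(b), 2(b) and 3(b) are equivalent.

\paragraph{From 1(b) to 2(b).}
Suppose that $\sg$ involves two types. If $\check\bnu=\sg$, then $\check\bnu$ is
not homogeneous, so neither is $\bnu$, and $\kappa_\bnu=0$ by 1(b) and
multiplicativity. Lemma~\ref{lem:product} gives $\varkappa_\sg=0$.

\paragraph{From 2(b) to 3(b).}
Suppose that $\sg$ is almost alternating. By Lemma~\ref{lem:count}, no graph
$\sh$ in the sum of Lemma~\ref{lem:center} is homogeneous. Every term vanishes
by 2(b) and multiplicativity.

\paragraph{From 3(b) to 1(b).}
We use induction on the number of atoms of $\bsig$. Cut every edge between atoms
of different types, and one edge in each cycle that has no such edge. The cycles
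break into strings, each of a single type. Closing each string on itself gives a
graph $\btau\preceq\bsig$, which is melonic and homogeneous. The pieces of the
cut graph are the components of $\btau$ with one edge cut in each cycle, so they
are homogeneous generated paired tensors.

The cut edges form a graph $\sg$ of these tensors with $\hat\sg=\bsig$, so $\sg$
is connected and melonic. Each edge of $\sg$ either joins different types or is
a fixed point, and edges of the first kind exist. Thus $\sg$ is almost
alternating. By 3(b) and Lemmas~\ref{lem:product} and~\ref{lem:center},
\[
0=\phi^\circ_\sg=\sum_{\substack{\bnu\preceq\bsig\\
\check\bnu\text{ has no isolated tensor}}}\kappa_\bnu .
\]
The term $\bnu=\bsig$ occurs, since $\check\bsig=\sg$ is connected and has at
least two tensors. Any other $\bnu$ in the sum is disconnected by
\eqref{eq:split}. It is not homogeneous, since $\check\bnu$ is not, by
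Lemma~\ref{lem:count}. So it has a component with two types and fewer atoms than
$\bsig$, and $\kappa_\bnu=0$ by induction. Hence $\kappa_\bsig=0$. \qed

\begin{remark}
As observed in \cite{CGL}, statements 2(b) and 3(b) extend to linear
combinations of generated tensors that may contain identities. To see this here,
add an atom $\un_D$ to each type. By \eqref{eq:detach}, $\varphi_\bsig$ is
unchanged when these atoms are detached, so it is the sum of the $\kappa_\bnu$
over the $\bnu\preceq\bsig$ in which they are all isolated. By uniqueness of
M\"obius inversion, $\kappa_\bnu=0$ for all other $\bnu$. Thus 1(b) remains true
with the new atoms, the proof above applies unchanged, and multilinearity gives
the extension.
\end{remark}

\end{document}
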